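\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{Strictly $n$-dependent fields from Lang's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

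\begin{abstract}
Assuming the geometric Lang conjecture, we give an analogue for pure fields of Mekler's construction for groups. Every countable graph is definable in a field of characteristic $0$ which is $n$-dependent, NTP$_2$ or NSOP$_n$ exactly when the graph is. Hence Lang's conjecture implies that there are strictly $n$-dependent pure fields for all $n\geq 2$, contrary to a conjecture of Chernikov and Hempel. Applied to generic $c$-nilpotent Lie algebras with $c\geq 3$, the construction gives fields which are both strictly $c$-dependent and strictly NSOP$_4$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1981, Mekler showed how to code graphs in nilpotent groups without changing their stability class \cite{Mekler}. His construction respects many other dividing lines, and it gave the first groups which are \emph{strictly $n$-dependent}, that is, $n$-dependent but not $(n-1)$-dependent, for every $n$ \cite{CH1}. More natural examples were found by d'Elb\'ee, M\"uller, Ramsey and Siniora. They showed that generic $c$-nilpotent Lie algebras are strictly $c$-dependent and NSOP$_4$, first over $\mathbb{F}_p$ \cite{DMRS1} and then, in a two-sorted language, over an algebraically closed field \cite{DMRS2}. In the two-sorted theory the complexity comes from the bracket and the field sort stays stable. Chernikov and Hempel conjectured that a field by itself can never produce this behaviour.

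\begin{conj}[\cite{CH2}]\label{conj:CH}
For $n\geq 2$, no pure field is strictly $n$-dependent.
\end{conj}

There is substantial evidence for this. Infinite $n$-dependent fields are Artin--Schreier closed, $n$-dependent PAC fields are separably closed \cite{Hempel}, and $n$-dependent valued fields of positive characteristic are henselian \cite{CH2}. Here we show that Conjecture \ref{conj:CH} is nevertheless incompatible with a standard conjecture of algebraic geometry.

\begin{conj}[Geometric Lang conjecture \cite{Lang,CHM}]\label{conj:Lang}
If $X$ is a complex variety of general type, then the union of the positive-dimensional irreducible subvarieties of $X$ that are not of general type is not Zariski dense in $X$.
\end{conj}

In fact, if Lang's conjecture holds, then fields are as flexible as groups with respect to the main dividing lines of neostability.

\begin{thm}\label{thm:main}
Assume Conjecture \ref{conj:Lang}. For every countable graph $\Gamma$ there is a field $K$ of characteristic $0$ such that, in the language of rings:
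\begin{enumerate}
\item $\Gamma$ is $\emptyset$-definable and stably embedded in $K$, and the induced structure is just that of the graph.
\item If $P$ is any of the properties $n$-dependence ($n\geq 1$), NSOP$_n$ ($n\geq 1$), NTP$_2$, simplicity or stability, then $K$ has $P$ if and only if $\Gamma$ has $P$.
\end{enumerate}
\end{thm}

Every structure in a finite language is bi-interpretable with a graph, so any of them can serve as input. The following table lists some of the resulting fields.

\begin{center}
\small
\begin{tabular}{|l|l|}
\hline
Input & Theory of the field\\
\hline
Random $n$-uniform hypergraph, $n\geq 2$ & strictly $n$-dependent, simple\\
\hline
Generic $c$-nilpotent Lie algebra over $\mathbb{F}_p$, $c\geq 3$ & strictly $c$-dependent, NSOP$_4$, SOP$_3$\\
\hline
Two-sorted theory of \cite{DMRS2} over ACF, $c\geq 2$ & strictly $c$-dependent, NSOP$_4$\\
\hline
\end{tabular}
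\end{center}

\noindent The theorem is conditional: Conjecture \ref{conj:Lang} is open, and we do not know how to do without it. It is invoked once, in Lemma \ref{lem:open}. Since $\Gamma$ may be stable, the hypothesis also conflicts with the stable fields conjecture in characteristic $0$. In positive characteristic that conjecture was recently proved \cite{CFTY}.

The closest earlier result is due to Ramsey \cite{Ramsey}, who showed that the Cherlin--van den Dries--Macintyre coding of graphs in PAC fields preserves NSOP$_n$ for $n\geq 3$. For infinite graphs, however, those fields always have TP$_2$ and are never $n$-dependent. Curve-excluding fields \cite{JY} also have TP$_2$. In both cases the reason is that finite covers can be made to split independently of one another. We prevent this by forbidding new points on all varieties of general type, rather than on a single variety as in \cite{JY,SY}. The construction is an amalgamation with respect to strong embeddings, in the style of Hrushovski \cite{Hru}. Its base is a field in which the vertices and edges of $\Gamma$ are represented by generic points of curves, an idea that we take from Miller, Poonen, Schoutens and Shlapentokh \cite{MPSS}.

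The main tool is Abramovich's fibered power theorem \cite{Abr}. That such theorems turn Lang's conjectures into uniform statements was discovered by Caporaso, Harris and Mazur \cite{CHM}, see also \cite{AV}. We use it to show that the closure of a finite tuple is countably generated. This leads to a description of types relative to $\Gamma$, parallel to the quantifier elimination relative to the field sort in \cite{DMRS2}. Free amalgamation then satisfies existence, local character and stationarity relative to $\Gamma$, and all the preservation results follow from these three properties.

\section{Extensions of general type}\label{sec:gt}

From now on we assume Conjecture \ref{conj:Lang}. All fields have characteristic $0$, and $\ol{C}$ is the algebraic closure of $C$. Independence of fields means algebraic independence. Tuples are finite unless we say otherwise.

\subsection{Strong subfields}

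\begin{defn}
A tuple $a$ is \emph{of general type over} a field $C$ if its locus over $\ol C$ is a point or a variety of general type. A subfield $C\subseteq A$ is \emph{strong}, written $C\leq A$, if every tuple from $A$ of general type over $C$ lies in $C$.
\end{defn}

Whether $a$ is of general type over $C$ depends only on the extension $C(a)/C$. If $C\leq A$, then $C$ is relatively algebraically closed in $A$, so $A/C$ is regular. The additivity of Kodaira dimension over a base of general type gives the following.

\begin{fact}[\cite{Vie}]\label{fact:tower}
If $a$ is of general type over $C$ and $b$ is of general type over $C(a)$, then $(a,b)$ is of general type over $C$.
\end{fact}

Let $H$ be the curve $y^2=x^{12}+1$, which has genus $5$. Given a tuple $c$, we write $c^\dagger$ for a tuple with $(c_j,c_j^\dagger)\in H$ for all $j$. By Fact \ref{fact:tower}, $(c,c^\dagger)$ is of general type over every field.

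\begin{defn}
A quantifier-free formula $\theta(x;y)$ of the language of rings is a \emph{Lang formula} if, whenever $\theta(a;c)$ holds, $a$ is of general type over every field containing $c$.
\end{defn}

\begin{lem}\label{lem:open}
If $a$ is of general type over $\Q(c)$, then $\theta(a;c)$ holds for some Lang formula $\theta$.
\end{lem}

\begin{proof}
Let $X$ be the locus of $(a,c,c^\dagger)$ over $\Q$. By Fact \ref{fact:tower}, its geometric components are points or of general type. Let $Z$ be the Zariski closure of the union of the positive-dimensional subvarieties of $X_{\mathbb C}$ that are not of general type. It is $\Aut(\mathbb C)$-invariant, hence defined over $\Q$, and $Z\neq X$ by Conjecture \ref{conj:Lang}. Since every countable field embeds in $\mathbb C$, the set $Z$ also contains all such subvarieties defined over other algebraically closed fields.

Let $\theta(x;y)$ be a quantifier-free formula equivalent in ACF$_0$ to $\exists z\,((x,y,z)\in X\setminus Z)$. Then $\theta(a;c)$ holds. Suppose $(a',c',z')\in X\setminus Z$ and $C$ contains $c'$. Then $z'$ lies in $\ol C$, so the locus of $a'$ over $\ol C$ is isomorphic to that of $(a',c',z')$. The latter is a subvariety of $X$ not contained in $Z$.
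\end{proof}

Suppose $a$ is of general type over $C(e)$. Choose $c$ from $C$ such that the ideal of $a$ over $C(e)$ is defined over $\Q(e,c)$. Then $a$ is of general type over $\Q(e,c)$, so it satisfies a Lang formula $\theta(x;e,c)$. Together with Fact \ref{fact:tower}, this gives the following, which we use without further mention.

\begin{obs}
\begin{enumerate}
\item A tuple of general type over $C$ is of general type over every extension of $C$.
\item The pairs $(A,C)$ with $C\leq A$ form an elementary class.
\item The relation $\leq$ is transitive, and a directed union of strong subfields of $A$ is strong.
\item For $C\subseteq A$, the tuples from $A$ of general type over $C$ generate the least strong subfield of $A$ containing $C$. We denote it by $\cl_A(C)$.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem:basechange}
Suppose $C\leq A$, and $B\supseteq C$ is independent from $A$ over $C$. Then $B\leq AB$.
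\end{lem}

\begin{proof}
We may assume that $A=C(a)$. As $A/C$ is regular, $A$ and $\ol B$ are linearly disjoint over $C$ and $AB\cap\ol B=B$. So we may also assume that $B$ is algebraically closed. The field $E=\cl_{AB}(B)$ is finitely generated over $B$, hence is generated by a tuple of general type.

Let $c$ list the coefficients of the reduced Gr\"obner basis of the ideal of $a$ over $E$. Then $E$ and $B(a)$ are linearly disjoint over $B(c)$. Since $E\subseteq B(a)$, we get $E=B(c)$. The group $\Aut(B/C)$ acts on $AB$ fixing $A$, and by Galois descent its fixed field is $A$. It preserves $E$ and fixes $a$, so it fixes $c$. Thus $c$ lies in $A$ and is independent from $B$ over $C$. It follows that $c$ is of general type over $C$. Hence $c$ lies in $C$ and $E=B$.
\end{proof}

In the situation of Lemma \ref{lem:basechange} we call $AB$ the \emph{free amalgam} of $A$ and $B$ over $C$. If also $C\leq B$, then both $A$ and $B$ are strong in it.

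\begin{lem}\label{lem:product}
Let $(a_j)_{j\in J}$ be independent generic points of geometrically integral curves $X_j$ over $B$. Suppose $w$ is a tuple from $B(a_j:j\in J)$ of general type over $B$, and let $p=\td(w/B)$. Then $w$ lies in $B(a_j:j\in S)$ for some $S\subseteq J$ of size $p$.
\end{lem}

\begin{proof}
We may assume that $J$ is finite, that the $X_j$ are smooth and projective, and that $p\geq 1$. Let $W$ be a smooth projective model of $B(w)$ and let $X=\prod_j X_j$. We have $\Omega^p_X=\bigoplus_{|S|=p}\omega_S$, where $\omega_S$ is the pullback of the canonical bundle of $X_S=\prod_{j\in S}X_j$. Choose $S$ so that the pullback of a nonzero rational $p$-form on $W$ has nonzero component in $\omega_S$.

For suitable $r$, the field $B(w)$ is generated by ratios of regular sections of $\omega_W^{\otimes r}$. These sections pull back to regular sections of $(\Omega^p_X)^{\otimes r}$, and projecting to $\omega_S^{\otimes r}$ does not change their ratios. By the K\"unneth formula, every section of $\omega_S^{\otimes r}$ comes from $X_S$.
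\end{proof}

\subsection{Closures are countably generated}

\begin{fact}[{\cite[Theorems 0.1 and 3.1]{Abr}}]\label{fact:FP}
Let $D$ be finitely generated over $\ol\Q$, and let $Y$ be a geometrically integral $D$-variety of general type and positive dimension. There is $N$ such that the following holds for all large $n$. If $b$ is a generic point of $Y^n$ over $D$, then $D(b)$ contains a tuple $g$ of general type over $\ol\Q$ with $[D(b):D(g)]\leq N$.
\end{fact}

Here $g$ is the image of $b$ under the $n$-pointed birational moduli map of a family with generic fiber $Y$. Abramovich proves that the target of this map is of general type for large $n$. Two generic points of $Y^n$ with the same image differ by the diagonal action of a birational automorphism of $Y_{\ol D}$, and $N$ is the number of these automorphisms. The theorem is stated over $\mathbb C$ and transfers by the Lefschetz principle.

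We say that a tuple has \emph{degree at most $d$ in $e$ over $C$} if each of its coordinates has the form $P(e)/Q(e)$, for polynomials $P,Q$ over $C$ of degree at most $d$. This is a first-order condition in the pair $(A,C)$.

\begin{prop}\label{prop:FG}
Suppose $C\leq A$, $e$ is a tuple from $A$, and $\theta(x;y,z)$ is a Lang formula. There are a tuple $e'$ from $A$ and $d<\omega$ such that, for every $c$ from $C$, every solution of $\theta(x;e,c)$ in $A$ has degree at most $d$ in $e'$ over $C$.
\end{prop}

\begin{proof}
Suppose not. Choose inductively $a_n$ from $A$ and $c_n$ from $C$ such that $\theta(a_n;e,c_n)$ holds and $a_n$ does not have degree at most $n$ in $(e,a_0,\dots,a_{n-1})$ over $C$. By linear disjointness and Lemma \ref{lem:basechange}, we may replace $(A,C)$ by $(A\ol C,\ol C)$. Put $b_n=(a_n,c_n,c_n^\dagger)$.

By Ramsey's theorem and compactness, after passing to an elementary extension of the pair, we obtain a sequence $(b_i)_{i<\omega+\omega}$ of tuples of the same form which is indiscernible over $\ol\Q(e)$, such that $c_i,c_i^\dagger$ are from $C$, the formula $\theta(a_i;e,c_i)$ holds, and
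\[
a_i\text{ does not lie in }C(e,a_j:j<i).\tag{$*$}
\]
We still have $C\leq A$. Each $b_i$ is of general type over $\Q(e)$ by Fact \ref{fact:tower}.

In ACF$_0$, the sequence $(b_{\omega+n})_{n<\omega}$ is a Morley sequence of a stationary type over $\ol\Q(e,b_i:i<\omega)$. Let $Y$ be the locus of this type, and let $D$ be a subfield, finitely generated over $\ol\Q$, over which $Y$ is defined. Then $Y$ is geometrically integral, of positive dimension by $(*)$, and of general type. Apply Fact \ref{fact:FP} to $b=(b_\omega,\dots,b_{\omega+n-1})$. The tuple $g$ lies in $A$, hence in $C$. Therefore
\[
[CD(b_\omega,\dots,b_{\omega+n-1}):CD]\leq N
\]
for all large $n$. But these fields are strictly increasing in $n$ by $(*)$, a contradiction.
\end{proof}

As there are only countably many Lang formulas, we get:

\begin{cor}\label{cor:countable}
If $C\leq A$ and $e$ is a tuple from $A$, then $\cl_A(C(e))$ is countably generated over $C$.
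\end{cor}

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\U$ on $\omega$. We write $\prod C_i$ for the ultraproduct, and `almost all' refers to $\U$. A variety $X$ over $C=\prod C_i$ is defined over a finitely generated $\Q$-algebra, so it determines varieties $X_i$ over $C_i$ for almost all $i$. By spreading out, dimension, smoothness, geometric integrality and birational equivalences pass from $X$ to almost all $X_i$. If $X$ is projective and $\mathcal F$ is a coherent sheaf, then $H^0(X,\mathcal F)=\prod H^0(X_i,\mathcal F_i)$ by generic base change.

If $a=(a_i)$ is a tuple from an ultraproduct of extensions of the $C_i$, then $\td(a_i/C_i)\leq\td(a/C)$ for almost all $i$. We call $a$ \emph{bounded} over $C$ if equality holds for almost all $i$. For example, if $X$ is geometrically integral and $a_i$ is a generic point of $X_i$, then $a$ is a generic point of $X$ and is bounded.

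\begin{fact}\label{fact:geom}
\begin{enumerate}
\item \cite{AA} The symmetric powers of a variety of general type of dimension at least $2$ are of general type.
\item \cite{HM,Tak} For every $p$ there is $r$ such that the $r$-canonical map of every smooth projective $p$-dimensional variety of general type is birational onto its image.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:bounded}
If $a$ is bounded over $C=\prod C_i$, then $C(a)\leq\prod C_i(a_i)$.
\end{lem}

\begin{proof}
We first show that $C(t)\leq\prod C_i(t)$ for a variable $t$. Let $w=(w_i)$ be of general type over $C(t)$. We must bound the degrees of the rational functions $w_i$, and for this we may assume the $C_i$ algebraically closed. If $w$ is algebraic over $C(t)$, the bound follows from Gauss's lemma. Suppose it is not. Then the locus $X$ of $(t,t^\dagger,w)$ over $C$ is of general type and has dimension at least $2$.

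Take independent variables $t_1,\dots,t_6$ and let $p^j_i=(t_j,t_j^\dagger,w_i(t_j))$. Linear disjointness is preserved by ultraproducts, so $(p^1,\dots,p^6)$ is a generic point of $X^6$ over $C$. Let $q=(q_i)$ list the elementary multisymmetric functions of $p^1,\dots,p^6$. Then $C(q)$ is the function field of $\mathrm{Sym}^6X$, so $q$ is of general type over $C$ by Fact \ref{fact:geom}(1). Hence $q$ satisfies a Lang formula over $C$, and $q_i$ is of general type over $C_i$ for almost all $i$. But $C_i(q_i)$ is the function field of $\mathrm{Sym}^6H$, which is uniruled because $H$ has genus $5$. This is a contradiction.

Next suppose that the $a_i$ are algebraically independent tuples, and write $a=(a',t)$. By induction, $C(a')\leq C'$, where $C'=\prod C_i(a'_i)$. Lemma \ref{lem:basechange} and the first case give $C(a)\leq C'(t)\leq\prod C_i(a_i)$.

In general, let $a'\subseteq a$ be a transcendence basis over $C$. For almost all $i$, the tuple $a_i$ is algebraic of bounded degree over $C_i(a_i')$, and so $a'_i$ is algebraically independent over $C_i$. Hence $\prod C_i(a_i)$ is the compositum of $\prod C_i(a_i')$ and $C(a)$, and we conclude by Lemma \ref{lem:basechange}.
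\end{proof}

\begin{lem}\label{lem:descend}
If $a$ is bounded over $C=\prod C_i$ and $C\leq C(a)$, then $C_i\leq C_i(a_i)$ for almost all $i$.
\end{lem}

\begin{proof}
Let $X$ be a smooth projective model of $C(a)$. It is geometrically integral, so almost every $X_i$ is a smooth, projective, geometrically integral model of $C_i(a_i)$. If the lemma fails, there is $p\geq 1$ such that almost every $X_i$ rationally dominates a smooth projective $p$-dimensional $C_i$-variety $W_i$ of general type.

Take $r$ as in Fact \ref{fact:geom}(2). Then $C_i(W_i)=C_i(w_i)$, where $w_i$ lists the ratios of the members of a basis of $H^0(W_i,\omega^{\otimes r})$. This basis pulls back to linearly independent sections of $(\Omega^p_{X_i})^{\otimes r}$. So its size is bounded, and in the ultraproduct we obtain sections of $(\Omega^p_X)^{\otimes r}$. Hence $w=(w_i)$ lies in $C(a)$.

Computing the rank of $dw$, we get $\td(w/C)=p$. Thus a smooth projective model $W$ of $C(w)$ determines models of almost all $C_i(w_i)$. By base change and the birational invariance of pluricanonical forms, the coordinates of $w$ are ratios of $r$-canonical forms on $W$. So $W$ is of general type, contradicting $C\leq C(a)$.
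\end{proof}

\section{The field and relative quantifier elimination}\label{sec:field}

\subsection{Coding a graph}

Fix a countable graph $\Gamma=(V,R)$, where $R\subseteq V^2$ is symmetric and irreflexive, and let $k=\ol\Q$. Fix a squarefree $f\in\Q[x]$ of degree $10$ such that the only nontrivial automorphism of the genus $4$ curve $H_0\colon y^2=f(x)$ is the hyperelliptic involution. A general $f$ has this property. For $\tau\neq 0$, let $Y_\tau$ be the genus $3$ curve
\[
X^4+\tau Y^4+\tau^2=0.
\]

Let $F_1$ be generated over $k$ by independent generic points $(x_u,y_u)$ of $H_0$, for $u\in V$. Let $F$ be generated over $F_1$ by independent generic points $p_{uv}$ of $Y_{x_u+2x_v}$, for $(u,v)\in R$. For $W\subseteq V$, we write $F(k,W)$ for the subfield generated over $k$ by the $x_u,y_u,p_{uv}$ with $u,v\in W$.

Now build a chain of countable fields $F=K_0\leq K_1\leq\cdots$ with union $K$ such that
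\begin{center}
$(\star)$\quad if $K_n\leq E$ is finitely generated, then $E$ embeds over $K_n$\\ as a strong subfield of $K$.
\end{center}
There are countably many such requirements. To meet one at a stage $m\geq n$, let $K_{m+1}$ be the free amalgam of $K_m$ and $E$ over $K_n$. Both $K_m$ and $E$ are strong in it by Lemma \ref{lem:basechange}. This $K$ is the field of Theorem \ref{thm:main}.

\begin{lem}\label{lem:define}
\begin{enumerate}
\item $k=\{x\in K: x^{12}+1\text{ is a square in }K\}$.
\item $\{x_u:u\in V\}=\{x\in K\setminus k: f(x)\text{ is a square in }K\}$.
\item For $u\neq v$, we have $(u,v)\in R$ if and only if $Y_{x_u+2x_v}$ has a $K$-point.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F\leq K$, all $K$-points of these curves lie in $F$. By Lemma \ref{lem:product}, a point of $H$ or $H_0$ over $F$ but not over $F_1$ would give a nonconstant map to that curve from a curve of genus $3$, which is impossible. By the same lemma, a point over $F_1$ but not over $k$ lies in some $k(x_u,y_u)$, and so gives a nonconstant map from $H_0$. There is no such map to $H$, and such a map to $H_0$ is an automorphism. This proves (1) and (2).

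For (3), suppose $(u,v)\notin R$ and let $\tau=x_u+2x_v$. Consider the $\tau$-adic valuation on $k(x_w:w\in V)$. All $f(x_w)$ are units, and so are all $x_{u'}+2x_{v'}$ with $(u',v')\in R$. Extend the valuation to the first coordinates of the points $p_{u'v'}$ as a Gauss valuation. The remaining generators of $F$ are square roots and fourth roots of units, so the valuation extends to $F$ with value group $\mathbb Z$. The nonzero terms of $X^4+\tau Y^4+\tau^2$ have distinct values modulo $4$, so $Y_\tau(F)=\emptyset$.
\end{proof}

We identify $u$ with $x_u$. Let $\B$ be the disjoint union of the field $k$ and the graph $\Gamma$, with no further structure. It is $\emptyset$-definable in $K$. Let $\LL$ be the language of rings together with symbols for the function $u\mapsto y_u$ and for the two coordinates of $(u,v)\mapsto p_{uv}$, extended by $0$ outside their domains. We regard $K$ as an $\LL$-structure.

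\subsection{The ultrapower}

The conclusions of Theorem \ref{thm:main} are statements about countable theories. They are unaffected by forcing that adds no reals, and so is Conjecture \ref{conj:Lang}. We may therefore assume the continuum hypothesis. Then the ultrapower by $\U$ of a countable structure in a countable language is saturated.

Let $\K$ be the ultrapower of $K$, and denote other ultrapowers by a star. The notation $F(k_0,W)$ makes sense for subfields $k_0\subseteq k^*$ and subsets $W\subseteq V^*$. Put $\Fo=F(k^*,V^*)\subseteq F^*$.

For finite $W\subseteq V^*$, the natural generating tuple of $F(k^*,W)$ is bounded over $k^*$, because each vertex and each edge contributes at most $1$ to its transcendence degree, and exactly $1$ in almost every factor. In particular, $\Fo$ is built from $k^*$ and $\Gamma^*$ just as $F$ was built from $k$ and $\Gamma$. So every automorphism of $\B^*$ induces an automorphism of $\Fo$ that commutes with the functions of $\LL$.

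\begin{lem}
$\Fo\leq\K$.
\end{lem}

\begin{proof}
As $F^*\leq\K$, it suffices to show $\Fo\leq F^*$. Let $w=(w_i)$ be an $l$-tuple from $F^*$ of general type over $\Fo$. It satisfies a Lang formula over $F(k^*,W)$ for some finite $W=(W_i)$. So $w_i$ is of general type over $F(k,W_i)$ for almost all $i$.

Apply Lemma \ref{lem:product} over $F_1F(k,W_i)$ to the remaining points $p_{uv}$. We find that $w_i$ lies in $F_1F(k,W'_i)$, where $W'_i$ is obtained from $W_i$ by adding at most $2l$ vertices. Apply it again over $F(k,W'_i)$ to the remaining points $(x_u,y_u)$. We find that $w_i$ lies in $F(k,W''_i)$, where $W''_i$ has at most $l$ further vertices. Then $W''=(W_i'')$ is finite, and $w$ lies in $F(k^*,W'')$ by Lemma \ref{lem:bounded}.
\end{proof}

We call a field $C$ \emph{closed} if $\Fo\subseteq C\leq\K$. A closed field is \emph{small} if it is countably generated over $\Fo$.

\begin{prop}\label{prop:rich}
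Suppose $C$ is a small closed field and $C\leq E$, with $E$ countably generated over $C$. Then $E$ embeds over $C$ as a strong subfield of $\K$.
\end{prop}

\begin{proof}
By diagonalization, there are $n(i)$ with $C\subseteq\prod K_{n(i)}$. Let $E'$ be the free amalgam of $E$ and $\prod K_{n(i)}$ over $C$. Both are strong in $E'$, so it suffices to embed $E'$. Thus we may assume instead that $C=\prod C_i$, where $C_i=K_{n(i)}$.

Write $E=\bigcup_m C(e^m)$, where $e^m$ is an initial segment of $e^{m+1}$, and let $X^m$ be the locus of $e^m$ over $C$. For each $l$, let $e^l_i$ be a generic point of $X^l_i$. For almost all $i$, its initial segments $e^m_i$ are generic points of the $X^m_i$, and $C_i\leq C_i(e^l_i)$ by Lemma \ref{lem:descend}.

Enumerate the pairs $(m,\theta)$, where $\theta$ is a Lang formula. For each of them, Proposition \ref{prop:FG} gives $m'\geq m$ and $d$ such that every solution in $E$ of $\theta(x;e^m,c)$, with $c$ from $C$, has degree at most $d$ in $e^{m'}$ over $C$. We claim that for each $l\geq m'$ and almost all $i$:
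\begin{center}
$(\dagger)$\quad every solution in $C_i(e_i^l)$ of $\theta(x;e_i^m,c)$, with $c$ from $C_i$,\\ has degree at most $d$ in $e_i^{m'}$ over $C_i$.
\end{center}
Otherwise {\L}o\'s's theorem gives a solution in $\prod C_i(e^l_i)$ which does not have degree at most $d$ in $e^{m'}$. By Lemma \ref{lem:bounded} it lies in $C(e^l)\subseteq E$, a contradiction.

Let $U_l\in\U$ be the set of $i$ for which the statements of the second paragraph hold, and for which $(\dagger)$ holds for those of the first $l$ pairs that have $m'\leq l$. Let $l(i)$ be the largest $l\leq i$ with $i\in U_l$. This is defined for almost all $i$ and tends to infinity along $\U$. By $(\star)$, we may realize $E_i=C_i(e_i^{l(i)})$ as a strong subfield of $K$. Then $\prod E_i\leq\K$, and the initial segments of the tuples $e_i^{l(i)}$ identify $E$ with a subfield of $\prod E_i$.

A tuple from $\prod E_i$ of general type over $E$ satisfies some Lang formula $\theta(x;e^m,c)$. By $(\dagger)$ it has degree at most $d$ in $e^{m'}$, so it lies in $E$. Hence $E\leq\prod E_i\leq\K$.
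\end{proof}

\subsection{A quantifier elimination result}

\begin{thm}\label{thm:QE}
Let $g\colon C\to C'$ be an isomorphism of small closed fields whose restriction to $\Fo$ is induced by an automorphism of $\B^*$. Then $g$ extends to an $\LL$-automorphism of $\K$.
\end{thm}

\begin{proof}
Let $e\in\K$. By Corollary \ref{cor:countable}, $\cl_\K(C(e))$ is a countably generated strong extension of $C$. Transporting it along $g$ and applying Proposition \ref{prop:rich}, we extend $g$ to an isomorphism of small closed fields defined at $e$. The same applies to $g^{-1}$. The union of a countable chain of small closed fields is small and closed, so a back-and-forth of length $\omega_1$ gives a field automorphism of $\K$. It respects $\LL$ because its restriction to $\Fo$ does.
\end{proof}

\begin{cor}\label{cor:embedded}
Part (1) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
Definability is Lemma \ref{lem:define}. By Theorem \ref{thm:QE} with $C=\Fo$, every automorphism of $\Gamma^*$ extends to $\K$. By saturation, every $\emptyset$-definable relation on $V^*$ is therefore $\emptyset$-definable in $\Gamma^*$, and $\Gamma^*$ is stably embedded by \cite[Appendix, Lemma 1]{ChHr}.
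\end{proof}

\section{Neostability}\label{sec:neo}

\subsection{Free amalgamation over models}

By a \emph{model} we mean a countable elementary $\LL$-substructure of $\K$. For a model $M$, we write $S_M=\B^*\cap M$ and $F_M=F(k^*\cap M,V^*\cap M)$.

\begin{lem}\label{lem:models}
If $M$ is a model, then $M$ and $\Fo$ are linearly disjoint over $F_M$, and $M\Fo$ is closed.
\end{lem}

\begin{proof}
The field $\Fo$ is generated by a $\emptyset$-definable set. So it is an increasing union of $\emptyset$-definable sets $D_r$ with $F_M=\bigcup_r D_r(M)$. By elementarity, elements of $M$ that satisfy a nontrivial linear relation with coefficients in $D_r$ satisfy one with coefficients in $D_r(M)$. This proves the first claim.

A tuple of general type over $M\Fo$ satisfies a Lang formula $\theta(x;e,c)$, with $e$ from $M$ and $c$ from some $D_r$. Take $e'$ and $d$ as in Proposition \ref{prop:FG} for $\Fo\leq\K$. By saturation there is $r'$ such that, for all $c$ from $D_r$, every solution of $\theta(x;e,c)$ has degree at most $d$ in $e'$ with coefficients in $D_{r'}$. The existence of such an $e'$ is a first-order property of $e$, so we may take $e'$ from $M$. Then all these solutions lie in $M\Fo$.
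\end{proof}

\begin{defn}
Models $N_1,\dots,N_m$ containing a model $M$ are \emph{free over $M$} if the fields $N_j\Fo$ are independent over $M\Fo$ and their compositum is closed.
\end{defn}

Freeness is invariant under $\LL$-automorphisms. As the $N_j\Fo$ are regular over $M\Fo$, their independence amounts to linear disjointness.

\begin{obs}\label{obs:mono}
Let $A$ and $D$ be closed fields, independent over a closed field $C$, with $AD$ closed. If $C\subseteq D'\subseteq D$ is closed, then $AD'\leq AD$ by Lemma \ref{lem:basechange}, so $AD'$ is closed. Consequently, if $N,M'$ are free over $M$, and $N_1,\dots,N_m\subseteq M'$ are free over $M$, then $N_1,\dots,N_m,N$ are free over $M$.
\end{obs}

\begin{lem}[Relative stationarity]\label{lem:stat}
Suppose $N_1,\dots,N_m$ are free over $M$, and so are $N_1',\dots,N'_m$. Let $g_j\colon N_j\to N'_j$ be $\LL$-isomorphisms over $M$, and let $s_j$ enumerate $S_{N_j}$. If $(s_1,\dots,s_m)$ and $(g_1s_1,\dots,g_ms_m)$ have the same type in $\B^*$, then the $g_j$ extend to a single automorphism of $\K$.
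\end{lem}

\begin{proof}
Choose $\sigma\in\Aut(\B^*)$ with $\sigma s_j=g_js_j$ for all $j$, and let it act on $\Fo$. It agrees with $g_j$ on $F_{N_j}$. By Lemma \ref{lem:models}, $g_j\cup\sigma$ extends to an isomorphism $N_j\Fo\to N_j'\Fo$. These isomorphisms agree on $M\Fo$, so they extend to an isomorphism between the two composita. Now apply Theorem \ref{thm:QE}.
\end{proof}

\begin{lem}[Existence]\label{lem:exist}
Let $N,M'$ be models containing $M$. Let $s$ enumerate $S_N$, and suppose $s'\equiv_{S_M}s$ in $\B^*$. Then there is $g\in\Aut(\K/M)$ such that $gs=s'$ and $gN,M'$ are free over $M$.
\end{lem}

\begin{proof}
Choose $\sigma\in\Aut(\B^*/S_M)$ with $\sigma s=s'$. By Lemma \ref{lem:models}, $\mathrm{id}_M\cup\sigma$ extends to an automorphism of $M\Fo$. Extend this to an isomorphism $g$ from $N\Fo$ onto an abstract field $E\geq M\Fo$. By Proposition \ref{prop:rich}, we may realize the free amalgam of $E$ and $M'\Fo$ over $M\Fo$ as a closed field. Then $E$ is closed too, and $g$ extends to an automorphism by Theorem \ref{thm:QE}.
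\end{proof}

\begin{lem}[Local character]\label{lem:local}
Let $(M_\alpha)_{\alpha<\omega_1}$ and $(N_\alpha)_{\alpha<\omega_1}$ be continuous increasing chains of models with $M_\alpha\subseteq N_\alpha$. For a club of $\beta<\omega_1$, the models $N_\beta,M_\gamma$ are free over $M_\beta$ for all $\gamma\geq\beta$.
\end{lem}

\begin{proof}
The field $C=\bigcup_\alpha M_\alpha\Fo$ is closed. Let $e$ be a tuple from $\bigcup_\alpha N_\alpha$. By Corollary \ref{cor:countable}, $\cl_\K(C(e))$ is generated over $C$ by countably many tuples, each satisfying a Lang formula over $e$ and finitely many elements of $C$. Choose $\alpha(e)<\omega_1$ such that $M_{\alpha(e)}\Fo$ contains all these parameters and $e$ is independent from $C$ over $M_{\alpha(e)}\Fo$.

For a club of $\beta$, we have $\alpha(e)<\beta$ for all $e$ from $N_\beta$. For such $\beta$, the field $N_\beta\Fo$ is independent from $C$ over $M_\beta\Fo$. Being closed, it contains the chosen generators of $\cl_\K(C(e))$ for each $e$ from $N_\beta$. So $N_\beta C$ is the directed union of these closures, and is closed. We conclude by Observation \ref{obs:mono}.
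\end{proof}

Fix an expansion of $K$ by Skolem functions in a countable language. Its ultrapower expands $\K$ and is saturated. We write $\Sk(X)$ for the Skolem hull of $X$, which we always enumerate by terms. When we refer to indiscernibility in this language, we say $\Sk$-indiscernible.

\subsection{NIP$_n$}

Recall that $\varphi(x;y_1,\dots,y_n)$ has IP$_n$ if there are sequences $(b^l_i)_{i<\omega}$, for $1\leq l\leq n$, such that every subset of $\omega^n$ has the form $\{\bar\imath:\ \models\varphi(c;b^1_{i_1},\dots,b^n_{i_n})\}$ for some $c$. A theory is \emph{$n$-dependent} if no formula has IP$_n$. By concatenating tuples, a theory has IP$_n$ if and only if some formula cuts out, in this way, every set of increasing $n$-tuples from a single infinite sequence.

Let $G$ be the Fra\"iss\'e limit of the finite ordered $n$-uniform hypergraphs. A family indexed by an ordered hypergraph is \emph{hypergraph-indiscernible} if the type of a finite subfamily depends only on the quantifier-free type of its indices.

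\begin{fact}[{\cite[Section 4]{CPT}}]\label{fact:modeling}
For any family $(b_g)_{g\in G}$ and any $c$, there is a family indexed by $G$ which is hypergraph-indiscernible over $c$ and locally based on $(b_g)_{g\in G}$ over $c$.
\end{fact}

\begin{prop}\label{prop:NIP}
If $\B$ is $n$-dependent, then so is $K$.
\end{prop}

\begin{proof}
Suppose $K$ has IP$_n$. Let $J=(\omega_1\times G)\cup\{\infty\}$, ordered lexicographically with $\infty$ on top, whose only edges are those of the copies $\{\alpha\}\times G$. By Ramsey's theorem, Fact \ref{fact:modeling} and compactness, there are a formula $\varphi$, a tuple $c$ and a family $(b_j)_{j\in J}$ such that:
\begin{itemize}
\item $(b_j)_{j\in J}$ is an $\Sk$-indiscernible sequence;
\item it is hypergraph-indiscernible over $c$ in the Skolem language;
\item for $j_1<\dots<j_n$, the formula $\varphi(c;b_{j_1},\dots,b_{j_n})$ holds if and only if $\{j_1,\dots,j_n\}$ is an edge.
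\end{itemize}
Let $M_\alpha=\Sk(b_j:j\in\alpha\times G)$. Choose $\beta$ as in Lemma \ref{lem:local} for both of the chains $\Sk(M_\alpha c)$ and $\Sk(M_\alpha b_\infty)$. Put $M=M_\beta$, $N=\Sk(Mc)$, and $N^g=\Sk(Mb_{(\beta,g)})$ for $g\in G$.

Let $g_1<\dots<g_n$. For each $r$, the models $\Sk(Mb_\infty)$ and $\Sk(MN^{g_1}\dots N^{g_{r-1}})$ are free over $M$. By indiscernibility, the same holds with $N^{g_r}$ in place of $\Sk(Mb_\infty)$. Moreover, $N$ and $M_{\beta+1}$ are free over $M$. By Observation \ref{obs:mono}, it follows that $N^{g_1},\dots,N^{g_n},N$ are free over $M$.

Let $s$ and $s_g$ enumerate $S_N$ and $S_{N^g}$. The type of $(s,s_{g_1},\dots,s_{g_n})$ in $\B^*$ depends only on whether $\{g_1,\dots,g_n\}$ is an edge. If the two resulting types were equal, then by Lemma \ref{lem:stat} the truth value of $\varphi(c;b_{(\beta,g_1)},\dots,b_{(\beta,g_n)})$ would be the same for edges and non-edges. So there is a formula $\psi$ of $\B$ such that $\psi(s;s_{g_1},\dots,s_{g_n})$ holds exactly for edges. The sequence $(s_g)_{g\in G}$ is indiscernible over $\emptyset$ with respect to the order alone, and every finite ordered $n$-uniform hypergraph embeds in $G$. Hence $\psi$ cuts out every set of increasing $n$-tuples from this sequence, and $\B$ has IP$_n$.
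\end{proof}

\subsection{NSOP$_n$}

Let $n\geq 3$. Recall that a theory is NSOP$_n$ if and only if, for every indiscernible sequence $(b_i)_{i<\omega}$ with $p=\tp(b_0,b_1)$, the partial type $\bigcup_{j\in\mathbb Z/n}p(x_j,x_{j+1})$ is consistent. By compactness, it makes no difference to allow infinite tuples or parameters.

\begin{prop}\label{prop:NSOP}
If $n\geq 3$ and $\B$ is NSOP$_n$, then so is $K$.
\end{prop}

\begin{proof}
Given $p$ as above, choose an $\Sk$-indiscernible sequence $(b_\alpha)_{\alpha\leq\omega_1}$ whose increasing pairs realize $p$. Choose $\beta$ as in Lemma \ref{lem:local} for the chains $M_\alpha=\Sk(b_{<\alpha})$ and $\Sk(M_\alpha b_{\omega_1})$. Put $M=M_\beta$ and $N^i=\Sk(Mb_{\beta+i})$. As in the previous proof, $N^0,N^1$ are free over $M$.

Let $s_i$ enumerate $S_{N^i}$. The sequence $(s_i)_{i<\omega}$ is $S_M$-indiscernible in $\B^*$, so there are $s'_j$, for $j\in\mathbb Z/n$, with $s'_js'_{j+1}\equiv_{S_M}s_0s_1$. Apply Lemma \ref{lem:exist} $n$ times, each time with $M'$ containing the models already chosen. We get $g_j\in\Aut(\K/M)$ such that $g_js_0=s'_j$ and the models $g_jN^0$ are pairwise free over $M$.

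Let $h\colon N^1\to N^0$ be the isomorphism over $M$ given by the term enumerations. By Lemma \ref{lem:stat}, the maps $g_j|_{N^0}$ and $g_{j+1}h$ extend to a single automorphism. Hence $(g_jb_\beta,g_{j+1}b_\beta)$ realizes $p$ for all $j\in\mathbb Z/n$.
\end{proof}

\subsection{NTP$_2$}

Recall that $\varphi(x;y)$ has TP$_2$ if and only if there is an infinite array $(b_{\alpha,j})$ with mutually indiscernible rows such that $\{\varphi(x;b_{\alpha,j}):j<\omega\}$ is inconsistent for each $\alpha$, while the set of all $\varphi(x;b_{\alpha,0})$ is consistent.

\begin{prop}\label{prop:NTP}
If $\B$ is NTP$_2$, then so is $K$.
\end{prop}

\begin{proof}
Suppose $\varphi$ has TP$_2$ in $K$. Choose such an array with $\omega_1$ mutually $\Sk$-indiscernible rows, together with $c$ satisfying all $\varphi(x;b_{\alpha,0})$. Let $M_\alpha$ be the Skolem hull of the rows below $\alpha$, and let $N_\alpha=\Sk(M_\alpha c)$.

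Fix a limit ordinal $\beta$ in the club of Lemma \ref{lem:local}. Let $s$ enumerate $S_{N_\beta}$, let $s_j$ enumerate $S_{\Sk(M_\beta b_{\beta,j})}$, and let $q(z;s_0)$ be the type of $s$ over $s_0$ in $\B^*$. Suppose $s'$ realizes $\bigcup_j q(z;s_j)$. By Lemma \ref{lem:exist}, there is $g\in\Aut(\K/M_\beta)$ such that $gs=s'$ and $gN_\beta,M_{\beta+1}$ are free over $M_\beta$. By Observation \ref{obs:mono} and Lemma \ref{lem:stat}, we have $(gc,b_{\beta,j})\equiv(c,b_{\beta,0})$ for all $j$. This contradicts the inconsistency of row $\beta$.

So there are a formula $\psi$ of $\B$, finite tuples $v$ from $S_{N_\beta}$ and $d$ from $M_\beta$, and a tuple of Skolem terms $t$, such that $\psi(v;t(d,b_{\beta,0}))$ holds and $\{\psi(z;t(d,b_{\beta,j})):j<\omega\}$ is inconsistent. By Fodor's lemma, these data are the same for all $\beta$ in a stationary set $X$, and $d$ is from $M_\gamma$ for some $\gamma<\min X$. The rows $(t(d,b_{\beta,j}))_{j<\omega}$, for $\beta\in X$, are mutually indiscernible, so $\psi$ has TP$_2$.
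\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Corollary \ref{cor:embedded}. Each property in (2) is preserved under interpretation, so it passes from the pure field $K$ to $\Gamma$.

Conversely, $\B$ is the disjoint union of $\Gamma$ and a stable structure, so it is $n$-dependent, NSOP$_n$ or NTP$_2$ whenever $\Gamma$ is. Propositions \ref{prop:NIP}, \ref{prop:NSOP} and \ref{prop:NTP} transfer $n$-dependence, NSOP$_n$ for $n\geq3$, and NTP$_2$ to the $\LL$-structure $K$, and hence to its reduct to the language of rings. The remaining cases follow from these. The properties NSOP$_1$, NSOP$_2$ and NSOP$_3$ coincide \cite{Mut,Che}. A theory is simple if and only if it is NTP$_2$ and NSOP$_2$, and it is stable if and only if it is simple and $1$-dependent \cite{She}.
\end{proof}

\begin{cor}
Assume Conjecture \ref{conj:Lang}.
\begin{enumerate}
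\item For every $n\geq 2$, there is a strictly $n$-dependent pure field with simple theory. In particular, Conjecture \ref{conj:CH} fails for every $n$.
\item For every $c\geq 3$, there is a strictly $c$-dependent pure field which is NSOP$_4$ and has SOP$_3$.
\item For every $c\geq 2$, each completion of the two-sorted theory of generic $c$-nilpotent Lie algebras over an algebraically closed field is interpretable in a pure field which is strictly $c$-dependent and NSOP$_4$.
\end{enumerate}
\end{cor}

\begin{proof}
Every countably infinite structure in a finite language is bi-interpretable with a countable graph \cite[Theorem 5.5.1]{Hodges}. For (1), apply Theorem \ref{thm:main} to the random $n$-uniform hypergraph, which is simple and strictly $n$-dependent \cite{CPT}. For (2), use the generic $c$-nilpotent Lie algebra over $\mathbb F_p$ with $p>c$, which has these properties by \cite{DMRS1}. For (3), use a countable model of the theory of \cite{DMRS2}. It is strictly $c$-dependent and NSOP$_4$, and it is a definitional expansion of a structure in a finite language.
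\end{proof}

\begin{quest}
\begin{enumerate}
\item Can Conjecture \ref{conj:Lang} be removed from Theorem \ref{thm:main}? One approach would be to replace varieties of general type by a smaller class for which the results of Section \ref{sec:gt} can be proved outright.
\item Does the construction preserve NFOP$_n$?
\end{enumerate}
\end{quest}

\end{document}
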